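# A short proof of the sharp minimax theorem for regression with a scale depending on auxiliary covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efromovich (2013) found the exact asymptotic minimax risk for estimating $f$ in the model $Y=f(X)+g(Z)+\sigma(X,Z)\varepsilon$, and showed that it is attained adaptively in five settings. We give a short, self-contained proof of both bounds. One orthogonal projection gives the upper bound in all five settings, without using or estimating $\sigma$. The lower bound comes from multiplying Pinsker's prior by a fixed cosine polynomial. Several of the original hypotheses, including the fourth moment of the error, are not needed.

## 1. The theorem

We observe $n$ independent copies of $(W,Y)$. Here $W=(X,Z)$ has density $p$ on $[0,1]\times[0,1]^D$, and
$$E(Y\mid W)=f(X)+g(Z),\qquad \operatorname{Var}(Y\mid W)=\sigma^2(W).$$
Throughout, $p$ and $\sigma$ are measurable, bounded, and bounded away from zero, and $g$ is bounded with $\int g=0$. As in [3, §1.4(b)], these functions are fixed as $n\to\infty$. Integrals, inner products and the $L^2$ norm $\|\cdot\|$ refer to Lebesgue measure.

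Let $\varphi_0=1$ and $\varphi_j(x)=\sqrt2\cos\pi jx$. Let $S_M$ be the projection onto the $\varphi_j$ with $j<M$, and put
$$\|h\|_\alpha^2=\sum_j\bigl(1+(\pi j)^{2\alpha}\bigr)\langle h,\varphi_j\rangle^2 .$$
For real $\alpha\ge1$, $Q>0$ and a bounded function $f_0$, the class considered in [3] is
$$\mathcal F_n=\{S_{M_n}f_0+h:\ S_{M_n}h=0,\ \|h\|_\alpha^2\le Q,\ \|h\|_\infty<\rho_n\}.$$
We assume
$$M_n=o\bigl(n^{1/(2\alpha+1)}\bigr),\qquad \rho_n^2\,n^{2\alpha/(2\alpha+1)}/\ln n\to\infty. \tag{1}$$
Both conditions follow from those in [3, (1.8)]. The choice $M_n=0$, $\rho_n=\infty$ gives the Sobolev ellipsoid. Define
$$I(x)=\int p\,\sigma^{-2}\,dz,\qquad d=\int_0^1\frac{dx}{I(x)},\qquad
R_n=[Q(2\alpha+1)]^{\frac1{2\alpha+1}}\Bigl[\frac{\alpha\, d}{\pi(\alpha+1)\,n}\Bigr]^{\frac{2\alpha}{2\alpha+1}}.$$

Write $\psi_s$ for the tensor cosine basis in any number of variables, and $|s|=\max_i s_i$. Put $\mathcal E_q(t)=\sum_{|s|>t}\langle q,\psi_s\rangle^2$. We consider three cases, in which $C,c>0$ are unknown constants.

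- **(A)** $p$ is known.
- **(B)** $\mathcal E_p(t)\le Ce^{-ct}$.
- **(C)** $\mathcal E_p(t)\le Ct^{-2(D+1)}$ and $\mathcal E_g(t)\le Ct^{-D}$.

**Theorem.**

**(a)** *If $Y$ is normal given $W$, then*
$$\inf_{\hat f}\sup_{f\in\mathcal F_n}E\|\hat f-f\|^2\ge(1+o(1))R_n,$$
*where the estimators may depend on everything except $f$.*

**(b)** *In each of the cases (A), (B), (C), and for any error law, the estimator (5) below satisfies*
$$\sup_{f\in\mathcal F_n}E\|\hat f-f\|^2\le(1+o(1))R_n .$$
*It uses only the data and, in case (A), the density $p$.*

**(c)** *Let $Y$ be Bernoulli or Poisson given $W$, so that its variance is $\sigma_f^2=(f+g)(1-f-g)$ or $\sigma_f^2=f+g$. Assume that $\sigma^2:=\sigma_{f_0}^2\ge c>0$ and $M_n\to\infty$, and restrict $\mathcal F_n$ to those $f$ for which $f+g$ is an admissible mean. Then (b) holds with the same estimator. The bound in (a) holds if the centre of the class is nondegenerate: $\sigma^2_{S_{M_n}f_0}\ge c>0$ for large $n$.*

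### Correspondence with [3]

Part (a) contains Theorem 2.1 of [3]. Part (b) contains Theorems 2.3 and 2.4 as follows.

- Theorem 2.3 and settings (1)–(3) of Theorem 2.4 fall under (A). A known $g$ is first subtracted from $Y$.
- Setting (4) falls under (B), since the coefficients of a density in the analytic class are $O(e^{-c|s|})$.
- Setting (5) falls under (C), since a function $q$ in the $k$-variate Sobolev class $\mathcal S_k$ has $\mathcal E_q(t)\le Ct^{-2k}$.

Part (c) gives the discrete extensions, Theorem 2.2 and Corollary 2.1. Its nondegeneracy condition is the hypothesis of Theorem 2.2 that $\ln\sigma_f$ is bounded, imposed at the centre of the class.

That hypothesis cannot be read as concerning $f_0$ alone. Take Bernoulli responses, $g=0$ and $f_0=0.01+0.98\cdot\mathbf 1_{[0,1/2]}$. By the Gibbs phenomenon, $\max S_Mf_0>1.05$ for large $M$, whereas $\|h\|_\infty\to0$ uniformly by (3) below. The admissible class is then eventually empty.

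## 2. Previous work and what is new

The constant in $R_n$ is Pinsker's [12]. Horowitz, Klemelä and Mammen [7] obtained it for a component of a homoscedastic additive model. Jirak, Meister and Rohde [9] recently proved asymptotic equivalence to white noise for homoscedastic Gaussian additive models. Galtchouk and Pergamenshchikov [4] treated heteroscedastic regression with one equispaced covariate and integer $\alpha$. Their lower bound divides $[0,1]$ into short intervals and uses smooth cutoffs.

For the present model, the only proof I know is Efromovich's [3]. Its extension to missing responses [8] also estimates the scale. The detailed proofs of [3] are in a supplement that I have not seen, so the following comparison is with the construction and proof scheme in §3 of that paper.

| | [3] | Here |
|---|---|---|
| Upper-bound arguments | two lemmas and four propositions | two lemmas and one projection argument |
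| Subsamples when $p$ is unknown | 22 | 4 |
| Estimates of $p$ | 12 | 1 |
| Estimates of $\sigma^2$ and of $d$ | 2 and 1 | none |
| Shrinkage | thresholded ratios of U-statistics | orthogonal projection |
| Moments of the error | four | two |

We also dispense with Assumptions 2.3(c), (d) and (e) of [3], and with Riemann integrability of $I$. In particular, when $p$ is known, none of $p$, $\sigma$, $g$ needs any smoothness.

The simplification comes from three ideas.

1. **Weights that confine the nuisance bias.** We weight residuals by $\kappa/p$, where $\kappa$ is a cosine polynomial with $\int\kappa\,dz=1$. The bias caused by $g$ then lies in finitely many frequencies, however rough $g$ is. Efromovich smooths $\sigma^{-2}$. We instead approximate the whole ratio $p\sigma^{-2}/I$, which makes the confinement exact.

2. **Aggregation over the weights.** The resulting estimates are affine in $\kappa$. A nearly optimal one therefore lies in an observable space of polylogarithmic dimension, and it suffices to project onto that space. This projection is linear aggregation [11], which Rigollet and Tsybakov [13] used for sharp adaptation in density estimation. Here it also replaces estimation of the scale.

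3. **A global prior.** We multiply Pinsker's prior by a cosine polynomial close to $I^{-1/2}$. This equalizes the information and moves frequencies by only a bounded amount. Noninteger $\alpha$ and the constraint $S_{M_n}h=0$ then need no separate argument.

The other devices are known. Blockwise constant filters are described in [14]. Correcting a pilot estimate by weighted residuals appears in [3] and in doubly robust estimation [10]. The van Trees argument [5] and its use for Pinsker bounds with bounded, nearly Gaussian priors are standard [1, 2, 6]. No result of these papers is assumed below.

## 3. Preliminaries

Throughout, $n$ is large and $L=\lceil\ln n\rceil$. The notation $a\lesssim b$ means $a\le CL^Cb$, so it hides logarithmic factors. Constants and $o(1)$ terms are uniform over $f\in\mathcal F_n$. Any quantity $\lesssim1/n$ is $o(R_n)$.

Let $\lambda(y)=(1-y^\alpha)_+$. Define $N\asymp n^{1/(2\alpha+1)}$ by the first equation in
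$$\frac{Q}{(\pi N)^{2\alpha}}=\frac{dN}{n}\int_0^1\lambda(1-\lambda),\qquad R_n=\frac{dN}{n}\int_0^1\lambda . \tag{2}$$
The second equation follows by substituting $\int_0^1\lambda=\frac{\alpha}{\alpha+1}$ and $\int_0^1\lambda(1-\lambda)=\frac{\alpha}{(\alpha+1)(2\alpha+1)}$.

For $f\in\mathcal F_n$ and $M\ge\max(M_n,1)$,
$$\|f-S_Mf\|_\infty^2\le 2Q\sum_{j\ge M}(\pi j)^{-2}\le C/M,\qquad \|f\|_\infty\le CL. \tag{3}$$
The first bound is Cauchy–Schwarz, which also gives $\|h\|_\infty\le C$. The second then follows from the Lebesgue constant bound $\|S_Mf_0\|_\infty\le C\ln(M+2)\|f_0\|_\infty$.

To treat all parts together, put $\sigma_f=\sigma$ in (a) and (b). In (c) we have $|\sigma_f^2-\sigma^2|\le|f-f_0|$, and $\|f-f_0\|=o(1)$ because $M_n\to\infty$. So in every case
$$\sigma_f^2\le CL,\qquad \|\sigma_f^2-\sigma^2\|_1=o(1). \tag{4}$$

## 4. The upper bound

### 4.1 The estimator

Split the sample into four parts, of sizes $n_1=n_2=n_4=\lfloor n/L\rfloor$ and $n_3=n-3n_1\sim n$. Let $\mathbb P_i$ denote the average over part $i$, and put $J=\lceil n^{1/3}\rceil L$.

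**Design density.** In case (A) let $\hat p=p$. Otherwise let
$$\bar p=\sum_{|s|\le K}\mathbb P_1[\psi_s(W)]\,\psi_s,\qquad \hat p=\max(\bar p,1/L),$$
with $K=L^2$ in case (B) and $K=n^{1/(3D+3)}$ in case (C).

**Pilot estimates.** Let
$$\tilde f=\sum_{j<J}\mathbb P_2\Bigl[\frac{Y\varphi_j(X)}{\hat p(W)}\Bigr]\varphi_j,\qquad
\tilde g=\sum_{0<|s|\le n^{1/(3D)}}\mathbb P_2\Bigl[\frac{Y\psi_s(Z)}{\hat p(W)}\Bigr]\psi_s .$$

**Weighted residuals.** For a function $\kappa(x,z)$ and $i=3,4$, let
$$A_i\kappa=\sum_{j<J}\mathbb P_i\Bigl[\kappa(W)\,\frac{Y-\tilde f(X)-\tilde g(Z)}{\hat p(W)}\,\varphi_j(X)\Bigr]\varphi_j .$$

**Projection.** Divide the integers $L<j<J$ into blocks $B$ according to the value of $\lfloor L\ln j\rfloor$. Let $\Pi_B$ be the projection onto the $\varphi_j$ with $j\in B$. Let $V$ be the span of
$$\varphi_0,\dots,\varphi_L,\qquad \Pi_B\tilde f,\qquad \Pi_BA_3\psi_s,$$
over all blocks $B$ and all $\psi_s(x,z)$ with $|s|\le L$. Then $\dim V\le CL^{D+3}$. With $\Pi_V$ the orthogonal projection onto $V$ and $\mathbf 1$ the constant function, the estimator is
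$$\hat f=\Pi_V(\tilde f+A_4\mathbf 1). \tag{5}$$

### 4.2 Two lemmas

Put
$$\Delta=p/\hat p-1,\quad \delta=\|\Delta\|,\quad u=f-\tilde f,\quad v=g-\tilde g,\quad \eta^2=\|u\|_\infty^2+\|v\|^2 .$$
Since $\int v=0$, we have $\int(u(x)+v(z))^2dz\le\eta^2$ for every $x$.

**Lemma 1.** *$E\delta^2\lesssim n^{-2/3}$, $\ E\eta^2=o(1)$, and $E[\delta^2\eta^2]\lesssim1/n$.*

*Proof.* Let $\gamma_n=\mathcal E_g(n^{1/(3D)})$, which tends to zero. We first show that
$$E\delta^4\lesssim n^{-4/3},\qquad \gamma_nE\delta^2\lesssim1/n. \tag{6}$$
In case (A), $\delta=0$. Otherwise $\delta\le L\|\bar p-p\|$, because $p\ge1/L$ for large $n$.

The function $\bar p-E\bar p$ is an average of $n_1$ independent centred elements of $L^2$, each of squared norm at most $CK^{D+1}$. In the expansion of $\|\bar p-E\bar p\|^4$, at most $3n_1^2$ terms have nonzero mean. Hence
$$E\delta^4\lesssim\bigl(K^{D+1}/n+\mathcal E_p(K)\bigr)^2 .$$
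In case (B) this is $\lesssim n^{-2}$. In case (C) it is $\lesssim n^{-4/3}$, and $\gamma_n\le Cn^{-1/3}$. This proves (6).

The $O(J)$ functions $\varphi_j(x)$ and $\psi_s(z)$ used in the pilots are uniformly bounded and jointly orthonormal. Given part 1, the empirical coefficient of such a function $\psi$ has variance $\lesssim1/n$ and mean
$$\langle f+g,\psi\rangle+\langle(f+g)\Delta,\psi\rangle .$$
Because $\int g=0$, the first term is the corresponding coefficient of $f$ or of $g$. Bessel's inequality and (3) give
$$E\bigl[\|\tilde f-S_Jf\|^2+(\|v\|^2-\gamma_n)\bigm|\text{part 1}\bigr]\lesssim\delta^2+J/n,$$
where both summands on the left are nonnegative. By (3) and Cauchy–Schwarz, $\|u\|_\infty^2\le C/J+4J\|\tilde f-S_Jf\|^2$. Therefore
$$E[\eta^2-\gamma_n\mid\text{part 1}]\lesssim n^{1/3}\delta^2+n^{-1/3}.$$
Take expectations, once directly and once after multiplying by $\delta^2$, and apply (6). ∎

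Let $E'$ denote expectation given parts 1 and 2, and put
$$\omega=\bigl(\sigma_f^2+(u+v)^2\bigr)(1+\Delta)^2/p .$$

**Lemma 2.** *Fix a cosine polynomial $\kappa(x,z)$ with $\int\kappa(x,z)\,dz=1$ for all $x$. For $i=3,4$,*
$$\tilde f+A_i\kappa=S_Jf+\int\kappa(\cdot,z)v(z)\,dz+b+\zeta, \tag{7}$$
*where $E\|b\|^2\lesssim1/n$, $E'\zeta=0$, and, for every function $q(x)$ with $q=S_Jq$,*
$$E'\langle\zeta,q\rangle^2\le\frac1{n_i}\iint\kappa^2q^2\omega . \tag{8}$$
*Moreover,*
$$E\sup_x\int\omega\,dz\lesssim1,\qquad E\|\omega-\sigma^2/p\|_1=o(1). \tag{9}$$

*Proof.* We have $E'A_i\kappa=S_J\int\kappa(1+\Delta)(u+v)\,dz$ and $\int\kappa u\,dz=u$. Also, $\int\kappa v\,dz$ is a cosine polynomial of degree at most $\deg\kappa<J$. This gives (7) with
$$\zeta=A_i\kappa-E'A_i\kappa,\qquad b=S_J\int\kappa\,\Delta\,(u+v)\,dz .$$
Cauchy–Schwarz in $z$ gives $\|b\|\le\|\kappa\|_\infty\delta\eta$, so Lemma 1 bounds $E\|b\|^2$.

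Conditionally, $\langle A_i\kappa,q\rangle$ is an average of $n_i$ independent terms with second moment $\iint\kappa^2q^2\omega$. This proves (8).

Since $0\le1+\Delta\le CL$, we have $\int\omega\,dz\lesssim1+\eta^2$. This proves the first part of (9). For the second, (4) gives
$$\|p\omega-\sigma^2\|_1\le o(1)+CL(\delta+\delta^2)+2\eta^2+2\|u+v\|_\infty^2\,\delta^2 .$$
As $\tilde g$ has $O(J)$ terms, $\|\tilde g\|_\infty^2\le CJ\|\tilde g\|^2$. Hence $\|u+v\|_\infty^2\le CJ(1+\eta^2)$. By Lemma 1, every term on the right has expectation $o(1)$. ∎

### 4.3 Proof of the upper bounds in (b) and (c)

**Step 1: the estimator is nearly as good as the best element of $V$.** Apply Lemma 2 with $i=4$ and $\kappa=\mathbf 1$. The integral in (7) vanishes, and $\Pi_VS_Jf=\Pi_Vf$. By Pythagoras,
$$\|\hat f-f\|^2=\operatorname{dist}(f,V)^2+\|\Pi_V(b+\zeta)\|^2 .$$
The space $V$ is determined by parts 1–3. Condition on these and sum (8) over an orthonormal basis of $V$. By (9), $E\|\Pi_V\zeta\|^2\lesssim L^{D+3}/n_4\lesssim1/n$. Thus
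$$E\|\hat f-f\|^2=E\operatorname{dist}(f,V)^2+o(R_n). \tag{10}$$

**Step 2: $V$ contains a good element.** Fix $\kappa$ as in Lemma 2, and put $d_\kappa=\iint\kappa^2\sigma^2/p$ and $\theta_j=\langle f,\varphi_j\rangle$. For $j>L$ let $j^-=\exp(\lfloor L\ln j\rfloor/L)$, so that $je^{-1/L}\le j^-\le j$. Define
$$\ell_j=\begin{cases}1,&j^-<M_n,\\ \lambda(j^-/N),&j^-\ge M_n.\end{cases}$$
These numbers are constant on blocks. They vanish for $j\ge J$, since $\max(M_n,N)=o(J)$. They equal $1$ for $j<M_n$, and they always satisfy $0\le1-\ell_j\le(j/N)^\alpha$. Using also the monotonicity of $\lambda$, we get
$$\sum_{j>L}(1-\ell_j)^2\theta_j^2\le\frac{Q}{(\pi N)^{2\alpha}},\qquad
\sum_{j>L}\ell_j^2\le3M_n+e^{1/L}N\int_0^1\lambda^2 . \tag{11}$$

Once $L\ge\deg\kappa$, linearity of $A_3$ shows that
$$f^\circ=\sum_{j\le L}\theta_j\varphi_j+\sum_{j>L}\ell_j\langle\tilde f+A_3\kappa,\varphi_j\rangle\varphi_j$$
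belongs to $V$. Now use (7) with $i=3$. The integral there has no frequency above $L$, so it does not enter $f^\circ$. Writing $b_j$ and $\zeta_j$ for the coefficients of $b$ and $\zeta$,
$$f^\circ-f=\sum_{j>L}\bigl((\ell_j-1)\theta_j+\ell_j\zeta_j\bigr)\varphi_j+\sum_{j>L}\ell_jb_j\varphi_j . \tag{12}$$
The last sum has mean squared norm $o(R_n)$.

Since $\varphi_j^2=1+\cos2\pi jx$, the bounds (8), (9) and the Riemann–Lebesgue lemma give $E\zeta_j^2\le(d_\kappa+o(1))/n$, uniformly over $L<j<J$. Also $E\zeta_j=0$. By (11), (2) and $M_n=o(N)$, the first sum in (12) has mean squared norm at most
$$\frac Nn\Bigl(d\int_0^1\lambda(1-\lambda)+d_\kappa\int_0^1\lambda^2+o(1)\Bigr)\le\Bigl(1+\frac{|d_\kappa-d|}{d}+o(1)\Bigr)R_n .$$
Minkowski's inequality and (10) now give
$$\limsup_n\ R_n^{-1}\sup_{f\in\mathcal F_n}E\|\hat f-f\|^2\le1+|d_\kappa-d|/d . \tag{13}$$

**Step 3: choice of $\kappa$.** The function $\kappa^*=p\sigma^{-2}/I$ satisfies $\int\kappa^*dz=1$ and $d_{\kappa^*}=d$. Let
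$$\kappa_T=\sum_{|s|\le T}\langle\kappa^*,\psi_s\rangle\psi_s .$$
Then $\int\kappa_T\,dz=S_{T+1}\mathbf 1=1$. Moreover $\kappa_T\to\kappa^*$ in $L^2$, so $d_{\kappa_T}\to d$. The left side of (13) does not depend on $\kappa$, so it is at most $1$. ∎

**Remark.** A variant of setting (5) in [3] has $g=\sum_rg_r(z_r)$ with each $g_r\in\mathcal S_1$. For this variant, build $\tilde g$ from the functions $\varphi_j(z_r)$ with $1\le j<J$. There are $O(J)$ of them, and the squared approximation error is $\gamma_n=O(J^{-2})$. The proof is otherwise unchanged.

## 5. The lower bound

We prove (a) and the lower bound in (c) together. Fix $\epsilon\in(0,1)$. Constants $C$ and $c$ may depend on $\epsilon$.

**Step 1: the prior.** Let $a_*=\|I^{-1/2}\|_\infty$. The Fejér means of the cosine series of $I^{-1/2}$ converge to it in $L^2$, and they increase neither its $L^2$ norm nor its supremum norm. So there is a cosine polynomial $a=\sum_{i\le T}a_i\varphi_i$ with
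$$\|a\|_\infty\le a_*,\qquad(1-\epsilon)d\le\|a\|^2\le d,\qquad\|a^2I-1\|_1<\epsilon .$$
For $j>T$,
$$a\varphi_j=a_0\varphi_j+\sum_{i=1}^T\frac{a_i}{\sqrt2}(\varphi_{j-i}+\varphi_{j+i}),\qquad\text{so}\quad\|a\varphi_j\|=\|a\|. \tag{14}$$

Take a symmetric, compactly supported $C^1$ density $\mu$ with variance $1$ and Fisher information $\mathcal I_\mu\le1+\epsilon$. For example, $\mu(y)\propto(1-y^2/(2r+3))_+^r$ works for large $r$, since beta integrals give variance $1$ and $\mathcal I_\mu=1+3/(2r^2+r-3)$.

From now on, frequency indices range over $\epsilon N\le j<N$. Let the $\xi_j$ be independent with density $\mu$, and set
$$\lambda_j=\lambda(j/N),\qquad\tau_j^2=\frac{\lambda_j}{n(1-\lambda_j)},\qquad t_j=\tau_j\xi_j,$$
$$w_t=\sum_jt_j\varphi_j,\qquad h_t=a\,w_t,\qquad f_t=S_{M_n}f_0+h_t .$$
Since $|t_j|\le Cn^{-1/2}$, on the whole support of the prior we have
$$\|h_t\|^2\le CN/n,\qquad\|h_t\|_\infty\le CN/\sqrt n\to0. \tag{15}$$

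Let $\bar I(x)$ be the prior mean of $\int p\,\sigma_{f_t}^{-2}dz$. In (a), $\bar I=I$. In (c), nondegeneracy and (15) show that every $f_t$ is admissible, with $\sigma_{f_t}^2\ge c>0$. Hence $\|\bar I-I\|_1\le C\sup_t\|f_t-f_0\|\to0$. In both cases, for large $n$,
$$\|a^2\bar I-1\|_1\le\epsilon. \tag{16}$$

**Step 2: $P(f_t\in\mathcal F_n)\to1$.** There are three constraints to check.

*Low frequencies.* By (14), all frequencies of $h_t$ are at least $\epsilon N-T\ge M_n$.

*The ellipsoid.* Write $\|h_t\|_\alpha^2=\sum_{j,k}\Gamma_{jk}t_jt_k$, where $\Gamma_{jk}=\langle a\varphi_j,a\varphi_k\rangle_\alpha$. By (14), $\Gamma_{jj}\le(1+o(1))d(\pi j)^{2\alpha}$. Riemann sums and (2) give
$$E\|h_t\|_\alpha^2\le(1+o(1))\frac{d(\pi N)^{2\alpha}}n\sum_j\lambda_j(1-\lambda_j)\ \longrightarrow\ Q\,\frac{\int_\epsilon^1\lambda(1-\lambda)}{\int_0^1\lambda(1-\lambda)}<Q .$$
Also $\Gamma_{jk}=0$ for $|j-k|>2T$. So the quadratic form has $O(N)$ nonzero terms, each of size $O(N^{2\alpha}/n)=O(1/N)$. The products $t_jt_k$ with $j\le k$ are uncorrelated, so its variance is $O(1/N)$. Chebyshev's inequality gives $P(\|h_t\|_\alpha^2>Q)\to0$.

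*The supremum norm.* For each $x$, $w_t(x)$ is a sum of at most $N$ independent centred terms bounded by $Cn^{-1/2}$. Hoeffding's inequality and (1) give
$$P\bigl(|w_t(x)|\ge\rho_n/(2a_*)\bigr)\le2\exp(-c\rho_n^2n/N)=o(1/n).$$
Apply this at $x=0,1/n,\dots,1$. Between neighbouring points, $w_t$ changes by at most $\|w_t'\|_\infty/n\le CN^2n^{-3/2}=o(\rho_n)$. Hence $P(\|h_t\|_\infty\ge\rho_n)\to0$.

**Step 3: reduction to the Bayes risk.** Given any estimator $\hat f$, let $\hat h$ be the projection of $\hat f-S_{M_n}f_0$ onto the $L^2$ ball of radius $\sup_t\|h_t\|$ about zero. Then $\|\hat h-h_t\|\le\|\hat f-f_t\|$. By (15), also $\|\hat h-h_t\|^2\le CR_n$. Step 2 therefore yields, uniformly over estimators,
$$\sup_{f\in\mathcal F_n}E_f\|\hat f-f\|^2\ge E\|\hat h-h_t\|^2-o(R_n), \tag{17}$$
where $E$ now averages over both the prior and the data.

**Step 4: the van Trees argument.** Let $G_j$ be the derivative in $t_j$ of the logarithm of the joint density of $t$ and the data. In the normal, Bernoulli and Poisson models alike,
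$$G_j=\frac{\mu'(\xi_j)}{\tau_j\,\mu(\xi_j)}+\sum_{l=1}^n(a\varphi_j)(X_l)\,\frac{Y_l-f_t(X_l)-g(Z_l)}{\sigma_{f_t}^2(W_l)} .$$
Given $t$, the terms of the sum are independent and centred. Hence
$$EG_jG_k=\mathbf 1_{\{j=k\}}\,\mathcal I_\mu\tau_j^{-2}+n\int a^2\bar I\varphi_j\varphi_k . \tag{18}$$

The joint density vanishes at the ends of the range of $t_j$, and $\hat h$ is a bounded function of the data alone. Integration by parts in $t_j$ gives $E[\langle\hat h-h_t,a\varphi_j\rangle G_j]=\|a\varphi_j\|^2$. Thus the random function $H=\sum_j\lambda_jG_j\,a\varphi_j$ satisfies
$$E\langle\hat h-h_t,H\rangle=\|a\|^2\sum_j\lambda_j\ge(1-\epsilon)\,d\sum_j\lambda_j . \tag{19}$$

Put $\Phi(x,y)=\sum_j\lambda_j\varphi_j(x)\varphi_j(y)$. By (18) and (14),
$$E\|H\|^2=n\,\mathcal I_\mu\|a\|^2\sum_j\lambda_j(1-\lambda_j)+n\iint a(x)^2\,\Phi(x,y)^2\,(a^2\bar I)(y)\,dx\,dy .$$
If $a^2\bar I$ is replaced by $1$, the double integral equals $\|a\|^2\sum_j\lambda_j^2$. Since $\int\Phi(x,y)^2dx\le2\sum_j\lambda_j^2$, (16) shows that this replacement changes it by at most $2a_*^2\epsilon\sum_j\lambda_j^2$. Therefore
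$$E\|H\|^2\le n\bigl((1+\epsilon)d+2a_*^2\epsilon\bigr)\sum_j\lambda_j .$$

Applying Cauchy–Schwarz to (19) gives
$$E\|\hat h-h_t\|^2\ge\frac{(1-\epsilon)^2d}{(1+\epsilon)d+2a_*^2\epsilon}\cdot\frac dn\sum_j\lambda_j .$$
Here $\sum_j\lambda_j\sim N\int_\epsilon^1\lambda$, and $a_*$ does not depend on $\epsilon$. Insert this in (17), divide by $R_n$, and let $n\to\infty$ and then $\epsilon\to0$. By (2), the resulting lower bound is $1$. This completes the proof of the theorem. ∎
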